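\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\title[A Markov chain on staircase tableaux]{A Markov chain on staircase tableaux which projects to the general open ASEP}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05A19; Secondary 82B23, 60C05}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\type}{type}
\DeclareMathOperator{\flow}{flow}
\newcommand{\B}{{\bullet}}
\newcommand{\W}{{\circ}}
\newcommand{\G}{{\ast}}

\begin{document}

\begin{abstract}
The asymmetric simple exclusion process (ASEP) is a model of particles on a line of $N$ sites. Particles hop right and left at rates $u$ and $q$, and they enter and leave at the two ends at rates $\alpha,\beta,\gamma,\delta$. For $\gamma=\delta=0$, Corteel and Williams lifted the ASEP to a Markov chain on permutation tableaux whose stationary weights are monomials. They later asked for such a lift, on staircase tableaux, when all the rates are general.

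We construct this lift, and we do so more generally for the two-species ASEP and rhombic staircase tableaux. The resulting ST chain is explicit and irreducible, the steady state probability of a tableau is proportional to its weight, and the chain of Corteel and Williams is a special case. This proves the tableau formulas for the one- and two-species ASEP bijectively, without the matrix ansatz. We also lift all three symmetries of the ASEP to involutions on tableaux which are symmetries of the ST chain.
\end{abstract}

\maketitle

\section{Introduction}

The asymmetric simple exclusion process (ASEP) with open boundaries is one of the basic models of non-equilibrium statistical mechanics. Particles occupy a line of $N$ sites, at most one to a site, and hop right at rate $u$ and left at rate $q$. At the left end they enter at rate $\alpha$ and leave at rate $\gamma$. At the right end they leave at rate $\beta$ and enter at rate $\delta$. In the two-species ASEP there are also $r$ light particles, which never leave the lattice. The steady state can be computed by the {\it matrix ansatz} of Derrida, Evans, Hakim and Pasquier \cite{DEHP}, which Uchiyama \cite{U} extended to two species.

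A more combinatorial approach is to lift the ASEP to a larger Markov chain whose stationary weights are monomials. Duchi and Schaeffer \cite{DS} did this for $q=\gamma=\delta=0$. Corteel and Williams \cite{CW1} allowed general $q$ with their PT chain on permutation tableaux, and Mandelshtam \cite{M1,M2} extended that chain to two species. More recently, Mandelshtam and Valencia-Porras \cite{MVP} lifted a model with arbitrarily many species, for $q=0$ and $\alpha=\beta=u$. All of these lifts require $\gamma=\delta=0$.

For general rates, the steady state probabilities are generating functions of {\it staircase tableaux} \cite{CW2}, or of {\it rhombic staircase tableaux} when there are two species \cite{CMW}. Both formulas were proved by lengthy algebraic verifications of a matrix ansatz. Corteel and Williams therefore asked for a Markov chain on staircase tableaux which projects to the ASEP and has the tableau weights as its steady state \cite[Problem 8.2]{CW2}. They also asked for a combinatorial proof of the ansatz relations \cite[Problem 8.4]{CW2}, and for a bijection explaining the left-right symmetry \cite[Section 1]{CW2}. The closest work on these questions that we know of is by Laborde-Zubieta \cite{LZ}. He derived a recurrence from the ansatz by carrying the first particle once around the lattice, and he realized it by an insertion algorithm on staircase tableaux. As he explains in \cite[Remark 3]{LZ}, his proof that the recurrence solves the ansatz still relies on the theorem of \cite{CW2}.

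In this paper we answer all three questions, for one and for two species. We define a Markov chain on rhombic staircase tableaux, the {\it ST chain}, which projects to the ASEP in the strict sense of \cite{CW1}: each move of the ASEP has exactly one lift at each tableau. Our main result, Theorem \ref{main}, says that the chain is irreducible and that its steady state is given by the tableau weights. For $r=0$ and $\gamma=\delta=0$ the chain becomes the PT chain. Granting the formulas of \cite{CW2,CMW}, one could produce some lift by pairing equal monomials in the balance equations arbitrarily. Our chain is given by an explicit rule, and those formulas are consequences of it. The main new ingredient is a local rule which exchanges the order in which two neighboring particles are removed. It lets us delete an arbitrary particle or hole from a tableau, and not just the first.

The paper is organized as follows. Section \ref{asep} defines the ASEP and Section \ref{tableaux} defines the tableaux. Section \ref{deletion} constructs the deletion maps. In Section \ref{chain} we define the ST chain and see that it projects to the ASEP, and in Section \ref{steady} we prove the main theorem. Section \ref{other} explains how to compute a transition with $O(N^2)$ local moves, and recovers the PT chain. Section \ref{involutions} constructs the involutions.

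Our method does not cover the models of higher rank studied in \cite{MVP}, in which several species interact with the boundaries. It would be interesting to know whether they admit a similar local rule.

\section{The ASEP}\label{asep}

We use words in three letters, ordered $\B>\G>\W$, which stand for a particle, a light particle and a hole. The letters $\B$ and $\W$ are {\it ordinary}, and to {\it flip} an ordinary letter is to replace it by the other one. We write $|X|$ for the length of a word $X$, and $\|X\|$ for its length when each $\G$ is counted twice. The word $\tau\setminus i$ is $\tau$ with its $i$th letter removed.

\begin{definition}
Fix $\alpha,\beta,\gamma,\delta,q,u\in[0,1]$, $N\geq2$ and $0\le r<N$. The states of the ASEP are the words of length $N$ with $r$ letters $\G$. The {\it forward moves} are:
\begin{itemize}
\item $\W Y\to\B Y$, at bond $0$, with rate $\alpha$;
\item $XxyY\to XyxY$ for letters $x>y$, at bond $|X|+1$, with rate $u$;
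\item $X\B\to X\W$, at bond $N$, with rate $\beta$.
\end{itemize}
Their reverses are the {\it backward moves}, with rates $\gamma$, $q$ and $\delta$ respectively. A move of rate $\rho$ has probability $\frac{\rho}{N+1}$, and with the remaining probability the state does not change.
\end{definition}

The usual ASEP is the case $r=0$. A state $\tau$ has at most one move at each bond $b$. If it has one, we call $b$ {\it active}, and we write $\tau^b$ for the new state and $\rho(\tau,b)$ for the rate. Since $N\ge2$, different active bonds give different states $\tau^b$.

\begin{remark}\label{symmetries}
The ASEP has three symmetries, each acting on words and on parameters \cite{CW2}. The {\it left-right} symmetry reverses words and exchanges $\alpha\leftrightarrow\delta$, $\beta\leftrightarrow\gamma$, $q\leftrightarrow u$. The {\it arrow-reversal} symmetry flips all ordinary letters and exchanges $\alpha\leftrightarrow\gamma$, $\beta\leftrightarrow\delta$, $q\leftrightarrow u$. Their composition is the {\it particle-hole} symmetry.
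\end{remark}

It will be useful to follow one ordinary letter as it travels through a fixed word.

\begin{definition}
Let $\sigma$ be a word of length $m$. The {\it circle} of $\sigma$ consists of an upper track running from left to right above $\sigma$ and a lower track running back below it. It carries the {\it gates}
\[
L,\ 1^+,\dots,m^+,\ R,\ m^-,\dots,1^-
\]
in this cyclic order, except that $j^+$ is omitted if $\sigma_j=\B$ and $j^-$ is omitted if $\sigma_j=\W$. So there are $\|\sigma\|+2$ gates. Each gate $g$ has a forward rate $\varphi(g)$ and a backward rate $\psi(g)$. These are $\alpha,\gamma$ for $L$; $\beta,\delta$ for $R$; and $u,q$ for every other gate.

If $\tau_i$ is ordinary and $\sigma=\tau\setminus i$, the {\it point} of $\tau_i$ lies on the circle of $\sigma$ at the gap from which $\tau_i$ was removed. It is on the upper track if $\tau_i=\B$ and on the lower track if $\tau_i=\W$.
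\end{definition}

Points between the same two consecutive gates give the same word $\tau$, since they differ by moving a letter within a run of equal letters. When the point crosses a gate $g$ forwards, $\tau$ makes a forward move of rate $\varphi(g)$. When it crosses $g$ backwards, $\tau$ makes a backward move of rate $\psi(g)$. The move is at bond $0$ if $g=L$, at bond $N$ if $g=R$, and at bond $j$ if $g=j^\pm$.

Conversely, a {\it mover} for an active bond $b$ of $\tau$ is a site $i\in\{b,b+1\}\cap[1,N]$ with $\tau_i$ ordinary. A move which exchanges $\B$ and $\W$ has two movers, and every other move has one. During the move, the point of the mover crosses an adjacent gate of $\tau\setminus i$, which we call the {\it crossed gate}. Thus we have a bijection
\begin{equation}\label{triples}
(\text{state }\tau,\ \text{active bond }b,\ \text{mover }i)\ \longleftrightarrow\ (\text{word }\sigma,\ \text{gate }g,\ \text{direction }\varepsilon),
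\end{equation}
where $\sigma=\tau\setminus i$, $g$ is the crossed gate, and $\varepsilon$ is $+$ for a forward move and $-$ for a backward one.

\section{Connection with staircase tableaux}\label{tableaux}

We recall the tableaux of \cite{CMW} in coordinates. Let $\tau$ be a word of length $N$. There is a {\it tile} $(i,j)$ for each $1\le i\le j\le N$ such that $\tau_i$ and $\tau_j$ are not both light. It is a {\it square} if both are ordinary, a {\it tall rhombus} if $\tau_j$ is light, and a {\it short rhombus} if $\tau_i$ is light. For $\tau_i$ ordinary, {\it row $i$} is the sequence $(i,i),(i,i+1),\dots,(i,N)$. {\it Column $j$} consists of the tiles $(i,j)$. From bottom to top it lists first those with $\tau_i$ ordinary and then those with $\tau_i$ light, each in order of decreasing $i$.

\begin{definition}
A {\it (rhombic staircase) tableau} $T$ of {\it type} $\tau$ is a filling of some of the tiles by Greek letters, the others being blank, such that:
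\begin{enumerate}
\item squares may hold $\alpha,\beta,\gamma$ or $\delta$, tall rhombi $\beta$ or $\delta$, and short rhombi $\alpha$ or $\gamma$;
\item $(i,i)$ holds $\alpha$ or $\delta$ if $\tau_i=\B$, and $\beta$ or $\gamma$ if $\tau_i=\W$;
\item every tile after a $\beta$ or $\delta$ in its row is blank (such tiles are {\it closed});
\item every tile above an $\alpha$ or $\gamma$ in its column is blank.
\end{enumerate}
Its {\it size} is $(N,r)$, where $r$ is the number of light letters. Its {\it weight} $\wt(T)$ is the product of the following tile weights.
\begin{itemize}
\item A filled square has its letter as weight. A filled rhombus has weight $\alpha u$, $\beta u$, $\gamma q$ or $\delta q$, according to its letter.
\item A square closed by $\beta$ (resp.\ $\delta$) has weight $u$ (resp.\ $q$). A tall rhombus closed by $\beta$ (resp.\ $\delta$) has weight $u^2$ (resp.\ $q^2$).
\item Any other blank square has weight $u$ if the nearest letter below it is $\alpha$ or $\delta$, and $q$ otherwise. Any other blank tall rhombus has weight $uq$.
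\item A blank short rhombus has weight $u^2$ if the nearest letter below it is $\alpha$, $q^2$ if it is $\gamma$, and $uq$ otherwise.
\end{itemize}
\end{definition}

For $r=0$ these are the staircase tableaux of \cite{CW2}. There is a single tableau of type $\G^r$, and it has weight $1$. Let $F(\tau)$ be the sum of the weights of the tableaux of type $\tau$, and let $Z_{N,r}$ be the sum over all tableaux of size $(N,r)$.

\begin{theorem}[\cite{CW2} for $r=0$; \cite{CMW}]\label{old}
For positive rates, the steady state probability of $\tau$ in the ASEP is $F(\tau)/Z_{N,r}$.
\end{theorem}

We will not use this theorem; it will follow from Theorem \ref{main}.

The {\it reduced column} $w_j$ of $T$ is the list of entries of column $j$ (letters and blanks), from bottom to top, with the closed tiles left out. Let $o_j$ be the number of rows $i<j$ whose tile in column $j$ is not closed. Then $o_1=0$ and
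\begin{equation}\label{open}
o_{j+1}=o_j+\chi(\tau_j\text{ is ordinary})-\#\{\text{entries $\beta$ or $\delta$ in }w_j\},
\end{equation}
where $\chi$ is $1$ for a true statement and $0$ otherwise. If $\tau_j$ is light, $w_j$ consists of $o_j$ tall rhombi. Otherwise it consists of $1+o_j$ squares, followed by one short rhombus for each light letter before $\tau_j$. Any sequence of lists with these lengths which obeys conditions (1), (2) and (4) comes from exactly one tableau.

Let us charge the weight of each closed tile to the letter which closes it. A $\beta$ or $\delta$ in $w_j$ is then charged $u^{\|\tau_{j+1}\cdots\tau_N\|}$ or $q^{\|\tau_{j+1}\cdots\tau_N\|}$ respectively. So $\wt(T)$ is a product over $j$ of factors which depend only on $w_j$ and $\|\tau_{j+1}\cdots\tau_N\|$.

\section{Deleting a site}\label{deletion}

\begin{definition}
A {\it cut} of a word $\sigma$ is a pair $c=(g,\sigma')$, where $g$ is a gate of $\sigma$ and the {\it result} $\sigma'$ is either $\sigma$ or, if $g$ belongs to an ordinary letter, the word $\sigma$ with that letter flipped. A cut {\it for} an ordinary letter $\tau_i$ is a cut of $\tau\setminus i$. If $p$ is the point of $\tau_i$, its weight is
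\begin{equation}\label{cutweight}
\wt(c)=\prod_{h\in(p,g)}\psi(h)\prod_{h\in(g,p)}\varphi(h).
\end{equation}
Here $(p,g)$ is the set of gates met strictly between $p$ and $g$ when going forwards from $p$, and $(g,p)$ is the set of remaining gates other than $g$.
\end{definition}

The monomial \eqref{cutweight} is the weight of a rooted spanning tree of a cycle, as in the Markov chain tree theorem \cite{AT}. The left-right symmetry reflects the circle from left to right, and the arrow-reversal symmetry exchanges its two tracks. Both reverse its orientation. So each symmetry carries cuts to cuts, and acts on their weights by its exchange of parameters.

A {\it deletion map} at an ordinary site $i$ of $\tau$ is a bijection $T\mapsto(c,S)$ with $\wt(T)=\wt(c)\wt(S)$, from the tableaux of type $\tau$ to the pairs in which $c$ is a cut for $\tau_i$ and $S$ is a tableau whose type is the result of $c$. We call $S$ the {\it residue}. In this section we construct compatible deletion maps at all ordinary sites.

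\subsection{The first ordinary site}\label{first}

For $r=0$ the following map is the inverse of the insertion of Laborde-Zubieta \cite{LZ}, written in terms of reduced columns. He mentions, without details, that his work extends to two species.

Let $T$ have type $\tau=\G^ksY$ with $s$ ordinary, and put $i=k+1$. We begin by removing $w_i$.

\subsubsection*{Case 1: the tile $(i,i)$ holds $\beta$ or $\delta$}
We do nothing more. The gate is $h^-$ if the short rhombus $(h,i)$ holds $\alpha$, it is $h^+$ if that rhombus holds $\gamma$, and it is $L$ if all $k$ rhombi are blank.

\subsubsection*{Case 2: the tile $(i,i)$ holds $\alpha$ or $\gamma$}
For $j=i+1,\dots,N$ in turn, inspect the lowest off-diagonal entry of $w_j$. This is its second entry if $\tau_j$ is ordinary and its first entry if $\tau_j$ is light. If the inspected entry is blank, remove it and go on. Otherwise remove the {\it first} entry of $w_j$ and stop. By conditions (1) and (4) the letter removed is $\beta$ or $\delta$, and the gate is the upper or lower gate of the letter $\tau_j$ accordingly. If we never stop, the gate is $R$.

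\smallskip
In both cases $S$ is the tableau with the remaining reduced columns, and the result of the cut is the type of $S$.

\begin{lemma}\label{firstlemma}
This procedure is a deletion map.
\end{lemma}

\begin{proof}
In Case 1 we have $o_{i+1}=0$, so the later columns form an arbitrary tableau of type $\G^kY$. The $2k+1$ choices of $w_i$ correspond to the gates $L$ and $h^\pm$ with $h\le k$.

In Case 2 we have $o_{i+1}=1$. A blank inspected entry forces $o_{j+1}\ge1$, so there is always an entry to inspect. Removing $w_i$ lowers $o_j$ by one in every column we visit, and removing the final $\beta$ or $\delta$ restores $o_j$ in the columns after it. So the new lists have the lengths required by \eqref{open}. If we stop at an ordinary site, its new diagonal letter can be any of the four, which accounts for the two possible results. To invert the procedure, insert a blank in each column between site $i$ and the gate. Then, unless the gate is $R$, put $\beta$ or $\delta$ at the bottom of the reduced column of the gate. Finally restore $w_i$, which is determined by $s$. Conditions (1), (2) and (4) are preserved, so the map is a bijection.

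It remains to compare weights. Put $(A,B)=(\alpha u^{2k},\delta q^{\|Y\|})$ if $s=\B$, and $(A,B)=(\gamma q^{2k},\beta u^{\|Y\|})$ if $s=\W$. Let $\pi$ be the multiplicative function on words with $\pi(\B)=u$, $\pi(\W)=q$, $\pi(\G)=uq$. By \eqref{cutweight}, the cuts at $L$, $h^-$ and $h^+$ for $h\le k$ have weights
\[
B(uq)^k,\qquad B(uq)^{k-h}\alpha u^{2h-1},\qquad B(uq)^{k-h}\gamma q^{2h-1}.
\]
These are the factors of $w_i$ in Case 1. If $Y=Y'yY''$ with $y$ a letter, the cuts at $R$ and at the upper and lower gates of $y$ have weights
\[
A\,\pi(Y),\qquad A\,\pi(Y')\,\beta u^{\|yY''\|-1},\qquad A\,\pi(Y')\,\delta q^{\|yY''\|-1}.
\]
In Case 2 the factor of $w_i$ is $A$, and a blank removed from $w_j$ has weight $\pi(\tau_j)$. The letter removed, together with its charge, has weight $\beta u^{\|yY''\|-1}$ or $\delta q^{\|yY''\|-1}$. No other weight changes, because each remaining blank keeps the nearest letter below it.
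\end{proof}

\subsection{The local rule}

Let $\tau=Xs\G^ktY$, where $s$ and $t$ are ordinary and $k\ge0$. An {\it $s$-first double cut} is a cut for $s$ in $\tau$, followed by a cut for $t$ in its result. Its weight is the product of the two weights, and its result is that of the second cut. It is a {\it merge} if the first cut is at the gate of $t$; in this case $t$ may have been flipped before the second cut. We define $t$-first double cuts in the same way.

\begin{proposition}\label{local}
There is an explicit bijection $\theta$ between the $s$-first and the $t$-first double cuts which preserves weights and results. The three symmetries carry pairs matched by $\theta$ to pairs matched by $\theta$. For $k=0$ the following hold.
\begin{enumerate}
\item[(a)] If $s=t$, the two kinds of double cuts are the same pairs of cuts, and $\theta$ is the identity.
\item[(b)] If $s\ne t$, then $\theta$ matches each merge with the merge having the same intermediate word and the same second cut.
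\item[(c)] If $s\ne t$, then $X\B\W Y$ and $X\W\B Y$ have the same non-merging $\B$-first double cuts and the same non-merging $\W$-first double cuts, and $\theta$ matches them in the same way for both words.
\end{enumerate}
\end{proposition}

\begin{proof}
{\it Step 1: $X$ and $Y$ are empty.} In a double cut which is not a merge, $s$ uses a gate $g$ and $t$ uses a gate $h$, both among the gates of $\G^k$. Such a gate is {\it near} for $s$ if, going forwards from the point of $s$, we meet it before the gate of $t$. Otherwise it is {\it far} for $s$. We make the same definition with $s$ and $t$ exchanged. A double cut is {\it plain} if it is not a merge and its two gates are both near or both far.

Let $v_s(g)$ and $v_t(h)$ be the weights of the cuts at $g$ and $h$ in the words $s\G^k$ and $\G^kt$. In either order, a plain double cut has weight $u\,v_s(g)v_t(h)$ if both gates are near, and $q\,v_s(g)v_t(h)$ if both are far. On plain double cuts we let $\theta$ keep the gate of each letter.

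For the other double cuts, put $[k]=\sum_{e=0}^{k-1}q^eu^{k-1-e}$, so that
\begin{equation}\label{shift}
u[k]+q^k=[k+1]=q[k]+u^k.
\end{equation}
Number the light gates on each track $0,\dots,k-1$ in the forward direction. Let $\omega$ be $(uq)^k$ times $\alpha\delta$, $\alpha\beta$, $\gamma\delta$ or $\beta\gamma$, according as $st$ is $\B\B$, $\B\W$, $\W\B$ or $\W\W$.

{\it Claim.} In either order, the double cuts which are not plain have total weight $\omega\,\Omega$, where
\begin{align*}
\Omega={}&[k+1]\bigl((\alpha+\beta)u^k+(\gamma+\delta)q^k\bigr)+[k]\bigl(\alpha\beta u^k+\gamma\delta q^k\bigr)\\
&+\chi(s=t)(u+q)(uq)^k+[k][k+1](\alpha\delta+\beta\gamma).
\end{align*}
Those counted by the last term have their second cut at a light gate. The ones among them for which this gate has number $e$ contribute $q^eu^{k-1-e}[k+1](\alpha\delta+\beta\gamma)$ to $\Omega$.

The claim is invariant under the left-right and arrow-reversal symmetries, each of which exchanges near with far and $e$ with $k-1-e$. So it suffices to treat $s$-first double cuts with $s=\B$. From \eqref{cutweight}, a first cut at the gate of $t$ has weight $\omega$, and the other cuts have the following total weights.
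\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|c|c}
 & t=\B & t=\W\\ \hline
\text{first cut, near} & \alpha u^{k+1}(\beta[k]+q^k) & \alpha\beta u^{k+1}[k]\\
\text{first cut, far} & \delta q^{k+1}(\alpha[k]+q^k) & q^{k+1}(\alpha u^k+\alpha\delta[k]+\delta q^k)\\
\text{second cut, near} & \alpha u^k(u^k+\delta[k]) & \alpha\beta u^k[k]\\
\text{second cut, far} & \delta q^k(u^k+\gamma[k]) & q^k(\beta u^k+\beta\gamma[k]+\gamma q^k)
\end{array}
\]
Each $[k]$ here is a sum over the light gates of one track, in which gate number $e$ gives $q^eu^{k-1-e}$. After a merge $t$ can have either color, so the merges have total weight $\omega V$, where $V$ is the sum of the four entries in the last two rows:
\[
V=\alpha u^{2k}+\gamma q^{2k}+(\beta+\delta)(uq)^k+[k]\bigl(\alpha\beta u^k+\gamma\delta q^k+\alpha\delta u^k+\beta\gamma q^k\bigr).
\]
Adding the near-far and far-near products and dividing by $\omega$ gives
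\begin{align*}
&u(\beta[k]+q^k)(u^k+\gamma[k])+q(\alpha[k]+q^k)(u^k+\delta[k])+V &&(t=\B),\\
&u[k](\beta u^k+\beta\gamma[k]+\gamma q^k)+q(\alpha u^k+\alpha\delta[k]+\delta q^k)[k]+V &&(t=\W).
\end{align*}
By \eqref{shift}, both equal $\Omega$. In both, the coefficient of $\alpha\delta$ is $(q[k]+u^k)[k]$ and that of $\beta\gamma$ is $(u[k]+q^k)[k]$, where the final factor $[k]$ comes from the second cut. This proves the claim.

The monomials in $[m]$ are distinct. So a double cut which is not plain is determined by its weight, together with $e$ if it is counted by the last term of $\Omega$. We let $\theta$ preserve these data. This description of $\theta$ is invariant under the symmetries.

{\it Step 2: general $X$ and $Y$.} Call a cut {\it left} if its gate is $L$ or lies in the prefix of length $|X|$. Call it {\it right} if its gate is $R$ or lies in the suffix of length $|Y|$. The {\it core} of a double cut is the double cut of $s\G^kt$ obtained by erasing the prefix and suffix, and moving left cuts to $L$ and right cuts to $R$. The {\it left record} lists, in order, the gates of the left cuts and the prefixes they produce. The {\it right record} is defined likewise. A double cut amounts to a core together with two records of the appropriate lengths. The possible records of a given length depend only on $X$ or on $Y$.

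The gates available to left cuts form an interval of the circle which does not contain the point of the letter being removed. For a cut which is not left, they contribute $\alpha u^{\|X\|}$ or $\gamma q^{\|X\|}$ exactly when $L$ contributes $\alpha$ or $\gamma$ to the core; note that flips do not change $\|X\|$. For a left cut, their contribution is determined by the gate and the current prefix. The same holds on the right. So the weight of a double cut is a factor determined by the records, times the weight of its core under the substitution
\[
(\alpha,\beta,\gamma,\delta)\mapsto(\alpha u^{\|X\|},\ \beta u^{\|Y\|},\ \gamma q^{\|X\|},\ \delta q^{\|Y\|}).
\]
The number of cuts at $L$ in a core is $2$ minus the total degree of its weight in $\alpha$ and $\gamma$. Hence the bijection of Step 1 preserves this number, and similarly the number of cuts at $R$. We can therefore define $\theta$ by applying Step 1 to the core and keeping both records. This preserves weights and results and respects the symmetries.

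{\it Step 3: $k=0$.} If $s=t$, the eight cores in each order have distinct weights. The identity preserves weights and records, so it equals $\theta$. This is (a). If $s\ne t$, the four merging cores have weights $\omega\alpha,\omega\beta,\omega\gamma,\omega\delta$, where the second factor is the weight of the second cut. That factor determines both the intermediate letter and the second gate, which gives (b). Finally, $L$ and $R$ are far for both letters of $\B\W$, and near for both letters of $\W\B$. So all non-merging cores are plain, and for both words $\theta$ keeps the core gate of $\B$, the core gate of $\W$, and the records. This is (c).
\end{proof}

\subsection{All ordinary sites}

\begin{theorem}\label{delete}
There is a unique family of deletion maps $d_i$, one for each word and each of its ordinary sites $i$, such that:
\begin{enumerate}
\item[(D1)] at the first ordinary site, $d_i$ is the map of Section \ref{first};
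\item[(D2)] if $T$ has type $Xs\G^ktY$, then deleting $s$ and then $t$ gives the same tableau as deleting $t$ and then $s$, and the two double cuts are matched by $\theta$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use induction on the length of the word, and then on the site. Suppose $s$ and $t$ are at sites $i<j$, and $d_i$ has been defined. Write $d_i(T)=(c_1,S)$ and $d_{j-1}(S)=(c_2,U)$, and let $(c_1',c_2')=\theta(c_1,c_2)$. Then (D2) holds if and only if
\[
d_j(T)=\bigl(c_1',\ d_i^{-1}(c_2',U)\bigr).
\]
This is a composition of weight-preserving bijections, so it is a deletion map.
\end{proof}

\begin{corollary}\label{adjacent}
Let $T$ have type $\tau$, with $\tau_i$ and $\tau_{i+1}$ ordinary.
\begin{enumerate}
\item[(a)] If $\tau_i=\tau_{i+1}$, then $d_i(T)=d_{i+1}(T)$.
\item[(b)] If $\tau_i\ne\tau_{i+1}$, then $d_i$ cuts $T$ at the gate of $\tau_{i+1}$ if and only if $d_{i+1}$ cuts $T$ at the gate of $\tau_i$. In that case the two residues are equal.
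\item[(c)] Let $T$ and $T'$ have types $X\B\W Y$ and $X\W\B Y$. Suppose that deleting the displayed $\B$ from each gives the same cut and residue, and that the cut is not at the gate of the displayed $\W$. Then deleting the displayed $\W$ from each also gives the same cut and residue.
\end{enumerate}
\end{corollary}

\begin{proof}
Delete both letters, and apply (D2) with the corresponding part of Proposition \ref{local}. In each case the two deletions being compared have the same intermediate word, the same second cut and the same final tableau. Since deletion maps are injective, they have the same intermediate tableau.
\end{proof}

\section{The ST chain}\label{chain}

We now define the ST chain on the tableaux of size $(N,r)$. The case $N=2$, $r=0$ already shows its structure. Here there are $32$ tableaux, each determined by its type and weight. Each of the four tableaux of size $(1,0)$ gives rise to two directed cycles of transitions. For the tableau of weight $\alpha$ they are
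\begin{gather*}
(\W\B,\ \alpha\beta u)\xrightarrow{\ \alpha\ }(\B\B,\ \alpha^2u)\xrightarrow{\ \beta\ }(\B\W,\ \alpha^2\beta)\xrightarrow{\ u\ }(\W\B,\ \alpha\beta u),\\
(\B\B,\ \alpha\delta q)\xrightarrow{\ \gamma\ }(\W\B,\ \alpha\gamma\delta)\xrightarrow{\ q\ }(\B\W,\ \alpha\gamma q)\xrightarrow{\ \delta\ }(\B\B,\ \alpha\delta q).
\end{gather*}
Along each cycle, the product of weight and rate is constant. The other $56$ transitions form $28$ opposite pairs, each of which satisfies detailed balance.

\begin{definition}
A {\it flag} is a pair $(T,b)$, where $T$ is a tableau of size $(N,r)$ and $b$ is an active bond of $\tau=\type(T)$. Its {\it flow} is $\flow(T,b)=\wt(T)\rho(\tau,b)$. Choose a mover $i$ and write $d_i(T)=(c,S)$. The flag is {\it marked}, with residue $S$, if the gate of $c$ is the crossed gate. Otherwise it is {\it unmarked}.
\end{definition}

By Corollary \ref{adjacent}(b), the choice of mover affects neither whether a flag is marked nor the residue of a marked flag. To each flag $(T,b)$ we will assign a flag $\Psi(T,b)=(T',b')$ with $\type(T')=\tau^b$.

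\subsection{Unmarked flags}

Let $(T,b)$ be unmarked, let $i$ be a mover, and let $i'$ be the site of that letter after the move. Then $\tau^b\setminus i'=\tau\setminus i$. We let $T'$ be the tableau of type $\tau^b$ such that
\[
d_{i'}(T')=d_i(T),
\]
and we set $\Psi(T,b)=(T',b)$. In other words, we delete the moving letter and put it back in its new place with the same cut. By Corollary \ref{adjacent}(c), $T'$ does not depend on the mover.

\begin{lemma}\label{unmarked}
On unmarked flags, $\Psi$ is a flow-preserving involution.
\end{lemma}

\begin{proof}
The move from $\tau^b$ back to $\tau$ has the same crossed gate $h$. So $(T',b)$ is unmarked and is sent to $(T,b)$. We may assume that $\tau\to\tau^b$ is forward. Let $g\ne h$ be the gate of the cut, and let $p$ and $p'$ be the points of the mover before and after the move. Then $h\in(p,g)$ and $h\in(g,p')$, while every other gate contributes the same factor to \eqref{cutweight} for both points. Hence $\wt(T)\varphi(h)=\wt(T')\psi(h)$.
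\end{proof}

\subsection{Marked flags}

\begin{lemma}\label{marked}
Let $S$ be a tableau of size $(N-1,r)$ and type $\sigma$, let $g$ be a gate of $\sigma$, and let $\varepsilon=\pm$. Let $(\tau,b,i)$ correspond to $(\sigma,g,\varepsilon)$ under \eqref{triples}. There is a unique marked flag $(T,b)$ of type $\tau$ with residue $S$; call it $[S,g,\varepsilon]$. Every marked flag arises from exactly one triple $(S,g,\varepsilon)$, and
\[
\flow[S,g,+]=\alpha\beta u^{N+r-1}\wt(S),\qquad \flow[S,g,-]=\gamma\delta q^{N+r-1}\wt(S).
\]
\end{lemma}

\begin{proof}
Fix $\tau$, $b$ and a mover. The possible results of a cut at the crossed gate are exactly the words $\tau\setminus i$, as $i$ runs over all the movers. Indeed, for an exchange of $\B$ and $\W$ both sets consist of the two words $X\B Y$ and $X\W Y$, and otherwise both consist of a single word. So taking residues is a bijection from the marked flags over $(\tau,b)$ to the tableaux whose type is one of these words. Together with \eqref{triples}, this gives the first two statements.

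For a forward move the crossed gate $g$ comes directly after the point $p$, so $(p,g)$ is empty. The weight of the cut times the rate $\varphi(g)$ is then the product of all the forward rates on the circle, which is $\alpha\beta u^{N+r-1}$. For a backward move $(g,p)$ is empty, and we get the product of all the backward rates.
\end{proof}

We define
\[
\Psi[S,g,\varepsilon]=[S,g',\varepsilon],
\]
where $g'$ is the gate of $\type(S)$ which follows $g$ in the direction $\varepsilon$. The type of the new flag is the word given by the points between $g$ and $g'$, and this is $\tau^b$. Lemmas \ref{unmarked} and \ref{marked} give the following.

\begin{proposition}\label{psi}
The map $\Psi$ is a flow-preserving permutation of the set of flags.
\end{proposition}

\begin{definition}
The {\it ST chain} is the Markov chain on the tableaux of size $(N,r)$ which has, for each flag $(T,b)$ with $\Psi(T,b)=(T',b')$, a transition $T\to T'$ of probability $\frac{\rho(\type(T),b)}{N+1}$. With the remaining probability it stays at $T$.
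\end{definition}

\begin{example}
We list tableaux by their reduced columns and write a dot for a blank. Let $T=(\alpha)(\beta,\cdot)(\delta,\gamma)$, of type $\B\W\B$ and weight $\alpha\beta\gamma\delta qu$. We compute the transition at bond $2$, with mover $2$. Deleting site $1$ cuts at the gate of the last letter, flips that letter, and leaves $(\beta)(\gamma)$. Deleting the next site cuts at $L$ and leaves $(\gamma)$. The rule $\theta$ performs these two cuts in the other order, so $d_2(T)$ has gate $L$ and residue $(\alpha)(\delta,\gamma)$. The flag is unmarked. Putting the hole back at site $3$ gives $T'=(\delta)(\alpha)(\beta,\gamma)$, of type $\B\B\W$ and weight $\alpha\beta\gamma\delta q^2$. As expected, $q\wt(T)=u\wt(T')$.
\end{example}

\subsection{Projection to the ASEP}

We use the notion of projection from \cite{CW1}. A chain $M$ {\it projects} to a chain $M'$ along a surjection $f$ of state spaces if two conditions hold. First, each transition $x\to x'$ of positive probability has the same probability as $f(x)\to f(x')$. Second, for each $x$ and each transition $f(x)\to y$ of positive probability, exactly one $x'\in f^{-1}(y)$ can be reached from $x$ in one step. Summing the balance equations over a fiber shows that $f$ then carries a stationary distribution of $M$ to one of $M'$.

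The transitions out of $T$ correspond to the active bonds of its type $\tau$. They have the same probabilities as the moves of $\tau$, and they lead to tableaux of the distinct types $\tau^b\ne\tau$. Hence:

\begin{corollary}\label{projects}
The ST chain projects to the ASEP along the map $T\mapsto\type(T)$.
\end{corollary}

\section{Steady state probabilities}\label{steady}

We can now prove our main result.

\begin{theorem}\label{main}
Let $N\ge2$ and $0\le r<N$, and consider the ST chain on the tableaux of size $(N,r)$. For all values of $\alpha,\beta,\gamma,\delta,q,u$, the weights $\wt(T)$ satisfy its balance equations. If the rates are positive, then the chain is irreducible, and the steady state probability of $T$ is $\wt(T)/Z_{N,r}$.
\end{theorem}

Theorem \ref{old} follows at once, by Corollary \ref{projects}.

\subsection{The balance equations}

Fix a tableau $T$. The transitions out of $T$ correspond to the flags $(T,b)$, and the transitions into $T$ correspond to the flags $\Psi^{-1}(T,b)$. After multiplication by $N+1$, the balance equation at $T$ reads
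\[
\sum_{b\text{ active}}\flow\bigl(\Psi^{-1}(T,b)\bigr)=\sum_{b\text{ active}}\flow(T,b).
\]
By Proposition \ref{psi} the two sides agree term by term.

\subsection{Irreducibility}

Suppose the rates are positive. A finite chain with a positive stationary measure has no transient states. So it suffices to show that the state diagram is connected as an undirected graph. This follows from the next two lemmas, in which a residue of $T$ means its residue under any of the maps $d_i$.

\begin{lemma}
Two tableaux with a common residue $S$ are connected in the state diagram.
\end{lemma}

\begin{proof}
Let $d_i(T)=(c,S)$, and let $g$ be the gate of $c$. Move the point of the $i$th letter forwards around its circle. Moving it between two consecutive gates changes nothing, by Corollary \ref{adjacent}(a). Crossing a gate other than $g$ is an unmarked transition, and it keeps $c$ and $S$. When the point arrives in front of $g$ we have reached a marked flag of the form $[S,h,+]$. All flags of this form lie on one cycle of $\Psi$.
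\end{proof}

\begin{lemma}
For $N>r$, the equivalence relation on tableaux of size $(N,r)$ generated by having a common residue has a single class.
\end{lemma}

\begin{proof}
If $N=r+1$ there is only one possible residue. Let $N\ge r+2$. For $S$ of size $(N-1,r)$, let $K(S)$ be the class containing the tableaux which have $S$ as a residue. We must show that $K$ is constant. By induction on $N$, it is enough to show that $K(S)=K(S')$ whenever $S$ and $S'$ have a common residue $U$. We will use the fact that $K$ agrees on any two residues of one tableau, and in particular on the two intermediate tableaux in (D2).

Fix $U$ and a gap in its type. Let $S(s,c)$ be the tableau which gives the cut $c$ and the residue $U$ when a letter $s$ in that gap is deleted. As before, call $c$ left or right according to the side of the gap on which its gate lies. Both kinds of cut exist, because of $L$ and $R$. Now put $\B\W$ in the gap, and consider $\B$-first double cuts which end at $U$ and have second cut $c$.

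Suppose the first cut is at whichever of $L,R$ is on the same side as $c$. Since $\theta$ keeps the records, the matched double cut also has second cut $c$. Hence $K(S(\W,c))=K(S(\B,c))$. Suppose instead that the first cut acts as a given cut $c'$ on the opposite side. Then $\theta$ exchanges the order of the two cuts, so $K(S(\W,c))=K(S(\B,c'))$. It follows that $K(S(s,c))$ depends only on $U$ and the gap.

Finally we compare two neighboring gaps. If the letter between them is ordinary, insert a copy of it beside it, with a cut at $L$. By Corollary \ref{adjacent}(a), the resulting tableau has residue $U$ for both gaps. If the letter is light, write $\type(U)=X\G Y$. Take the tableau of type $X\B\G\B Y$ which gives $U$ when the displayed letters $\B$ are deleted from left to right with cuts at $L$. By (D2), its two intermediate tableaux have residue $U$, one for each gap. So the value of $K$ is the same for both gaps.
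\end{proof}

This completes the proof of Theorem \ref{main}.

\subsection{The ansatz relations}

The same two lemmas on flags prove the relations of the matrix ansatz bijectively. For $r=0$ and $u=1$, the following are relations (I), (II) and (III) of \cite[Theorem 5.2]{CW2}, so this answers \cite[Problem 8.4]{CW2}.

\begin{corollary}
Let $\tau\to\tau^b$ be a forward move. Then
\[
\rho(\tau,b)F(\tau)-\rho(\tau^b,b)F(\tau^b)=\bigl(\alpha\beta u^{N+r-1}-\gamma\delta q^{N+r-1}\bigr)\sum_{i\text{ a mover}}F(\tau\setminus i).
\]
\end{corollary}

\begin{proof}
The left side is the total flow of the flags over $(\tau,b)$ minus that of the flags over $(\tau^b,b)$. The unmarked flags cancel by Lemma \ref{unmarked}. The marked flags give the right side by Lemma \ref{marked}.
\end{proof}

\section{Other descriptions of the ST chain}\label{other}

\subsection{Triangles of cuts}

The recursion in Theorem \ref{delete} can be laid out in a triangle, in the manner of Fomin's growth diagram for evacuation \cite{F}.

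\begin{proposition}
A transition of the ST chain can be computed with $O(N)$ uses of the map of Section \ref{first} or its inverse, and $O(N^2)$ uses of $\theta$ or its inverse.
\end{proposition}

\begin{proof}
Number the ordinary letters of $T$ by $1,\dots,n$. For an interval $J\subseteq[1,n]$, let $T_J$ be obtained by deleting the letters in $J$, in any order in which the deleted letters always form an interval. For $a<b$, applying (D2) to $T_{[a+1,b-1]}$ shows inductively that $T_{[a,b]}$ does not depend on the order. So the tableaux $T_J$ and the cuts between them form a triangular array with one cell for each pair $a<b$. In each cell, $\theta$ computes either side from the other.

Call the sequence of types and cuts along a maximal chain of intervals a {\it history}. Sweeping to the left and right of one history gives the types and cuts of the whole triangle, with $\binom n2$ uses of $\theta^{\pm1}$. The history along $[1,1]\subset[1,2]\subset\cdots$ is computed from $T$, and conversely, by $n$ uses of the map of Section \ref{first} or its inverse.

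To compute $d_i(T)$, take a history which begins at site $i$ and remove its first step; what remains is a history of the residue. To compute $d_i^{-1}(c,S)$, take a history of $S$ which begins at an ordinary neighbor of the new letter (ignoring light letters), and put $c$ in front of it. A transition needs one deletion and one inverse deletion.
\end{proof}

For $r=0$, the history along $[1,1]\subset[1,2]\subset\cdots$ is the colored inversion table of \cite{LZ}. So the ST chain can be run directly on these $4^NN!$ tables, using only the local rule.

\subsection{The PT chain}

Let $r=0$, $u=1$ and $\gamma=\delta=0$, and consider the tableaux which use only $\alpha$ and $\beta$. Their tiles $(i,j)$ with $\tau_i=\B$ and $\tau_j=\W$ form a Young diagram, with a possibly empty row for each $\B$ and column for each $\W$. All other off-diagonal tiles are blank. This diagram is an alternative tableau \cite{V}. A standard bijection (see \cite{V} and \cite[Appendix]{CW2}) adds a top row and produces a permutation tableau. The $\alpha$'s become the topmost $1$'s outside the top row, and the $\beta$'s become the rightmost restricted $0$'s. In particular a corner holding $\beta$, $\alpha$ or a blank becomes a $0$, a necessary $1$ or a superfluous $1$, in the language of \cite{CW1}. Our weight is $(\alpha\beta)^N$ times the weight used there.

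\begin{proposition}
Under this bijection, the ST chain restricted to tableaux in $\alpha$ and $\beta$ is the PT chain of \cite{CW1}.
\end{proposition}

\begin{proof}
We first describe $d_i$ on the Young diagram. Define a map $e_i$ as follows. If $\tau_i=\B$, pass to the last $\B$ of its run. If this ends the word, delete its empty row and cut at $R$. Otherwise it is followed by a $\W$, and the two letters form a corner. If the corner is blank, remove it, which exchanges the two letters, and continue with the moved $\B$. If the corner holds $\beta$, delete its row, and if it holds $\alpha$, delete its column; in both cases cut at the gate of that $\W$. For $\tau_i=\W$, do the same towards the left, with rows and columns exchanged at the ends of the word. (Similar ribbon removals occur in \cite{ABN}.) We claim that $e_i=d_i$. By the recursion in Theorem \ref{delete}, it suffices to check (D1) and (D2) for the maps $e_i$.

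For (D1), the case $\tau_1=\W$ is immediate. Let $\tau_1=\B$. A tableau in $\alpha$ and $\beta$ is determined by its type and the reduced columns of its holes. The corner which $e_1$ inspects at a hole is the second entry of the reduced column of that hole. Removing a blank corner removes this entry. Deleting the row of a corner $\beta$ changes $(\beta,\beta,\dots)$ to $(\beta,\dots)$, and deleting the column of a corner $\alpha$ changes $(\beta,\alpha,\dots)$ to $(\alpha,\dots)$. The reduced columns of the other holes are unaffected. This is Case 2 of Section \ref{first}.

For (D2), equal neighbors satisfy $e_i=e_{i+1}$, as in Proposition \ref{local}(a). For $\B\W$ with a filled corner, both deletions are merges with the same residue, as in (b). For $\B\W$ with a blank corner, both deletions begin by removing it, so by (c) we are reduced to the type $X\W\B Y$. There one deletion inspects only tiles with both indices in $X\W$, and the other only tiles with both indices in $\B Y$. Any other tiles they remove are blank. So they commute, and each letter uses the same gate in both orders, as $\theta$ prescribes. This proves the claim.

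It follows that a hop to the left is always unmarked and adds a blank corner, and that a hop to the right at a blank corner removes it. All other flags of nonzero rate are marked and forward. The tableau of $[S,g,+]$ is obtained from $S$ by inserting an empty column if $g=L$, and an empty row if $g=R$. For $g=j^+$ we insert a row whose only letter is a corner $\beta$ in the column of site $j$, and for $g=j^-$ a column whose only letter is a corner $\alpha$ in the row of site $j$.

In terms of permutation tableaux, passing to the next gate therefore has the following effect. Starting from $L$, it replaces the last column, of length one, by a row of zeros of full length. Starting from $j^+$, it replaces a row of zeros by one which is one box shorter. Starting from $R$, it replaces an empty row by a column of full height whose only $1$ is at the bottom. Starting from $j^-$, it replaces a column whose only $1$ is at the bottom by one which is one box shorter. Each new row is placed as far south as possible, and each new column as far east as possible. These are the transitions of \cite[Section 4]{CW1}.
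\end{proof}

\section{The involutions}\label{involutions}

Corteel and Williams \cite{CW1} lifted the particle-hole symmetry to the PT chain. We now lift all three symmetries of Remark \ref{symmetries} to the ST chain. If $x$ is one of them or the identity, we also write $x$ for its action on words, sites, bonds, cuts and monomials.

\begin{definition}
The map $I_x$ fixes the tableau of type $\G^r$. For any other tableau $T$, let $i$ be its first ordinary site and write $d_i(T)=(c,S)$. Then $I_x(T)$ is the tableau of type $x(\type(T))$ with $d_{x(i)}(I_x(T))=(x(c),I_x(S))$.
\end{definition}

\begin{theorem}\label{symmetry}
The maps $I_x$ have the following properties.
\begin{enumerate}
\item $\type(I_x(T))=x(\type(T))$ and $\wt(I_x(T))=x(\wt(T))$.
\item $I_xI_y=I_{xy}$, and each $I_x$ is an involution.
\item The ST chain has a transition $T\to T'$ of rate $\rho$ if and only if it has a transition $I_x(T)\to I_x(T')$ of rate $x(\rho)$.
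\end{enumerate}
\end{theorem}

For the left-right symmetry, parts (1) and (2) supply the bijection sought in \cite{CW2}. The theorem rests on the fact that the first site plays no special role in the definition.

\begin{lemma}\label{equivariant}
For every ordinary site $j$, if $d_j(T)=(c,S)$ then $d_{x(j)}(I_x(T))=(x(c),I_x(S))$.
\end{lemma}

\begin{proof}
We use induction on the length of the type, and then on $j$. For the first ordinary site this is the definition. Otherwise let $i$ be the preceding ordinary site. Let $\kappa$ be the double cut obtained by deleting the letters at $i$ and $j$ from $T$ in this order. Let $\kappa'=(c,c_2)$ be the one for the opposite order, and let $U$ be the common final tableau.

By induction, deleting the letters at $x(i)$ and $x(j)$ from $I_x(T)$ in this order gives $x(\kappa)$ and $I_x(U)$. By Proposition \ref{local}, $x(\kappa)$ is matched with $x(\kappa')$. So by (D2), deleting them in the opposite order gives $(x(c),x(c_2))$ and $I_x(U)$. The intermediate tableau is thus the one whose deletion gives $(x(c_2),I_x(U))$. By induction on the length, this is $I_x(S)$.
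\end{proof}

\begin{proof}[Proof of Theorem \ref{symmetry}]
Part (1) follows by induction from $\wt(x(c))=x(\wt(c))$. If $d_j(T)=(c,S)$, two applications of Lemma \ref{equivariant} give $d_{xy(j)}(I_xI_y(T))=(xy(c),I_xI_y(S))$. So $I_xI_y=I_{xy}$ by induction. Since $x^2$ is the identity and $I_{\mathrm{id}}$ is the identity map, this proves (2).

For (3), note that $x$ carries movers to movers, crossed gates to crossed gates, and consecutive gates to consecutive gates. By Lemma \ref{equivariant}, the map $(T,b)\mapsto(I_x(T),x(b))$ therefore preserves unmarked flags and commutes with $\Psi$ on them. It sends $[S,g,\varepsilon]$ to $[I_x(S),x(g),\pm\varepsilon]$, with a minus sign exactly when $x$ reverses the orientation of the circle. So it commutes with $\Psi$ on marked flags as well. Finally, $\rho(x(\tau),x(b))=x(\rho(\tau,b))$.
\end{proof}

\end{document}
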